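\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fine domains with Euclidean Martin boundary]{Fine domains with Euclidean Martin boundary and the Riesz decomposition of finely superharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every regular fine domain in $\RR^n$ ($n\ge2$) is the union of an increasing sequence of fine domains on which the scale invariant boundary Harnack principle holds and whose Martin compactification is the Euclidean closure. These domains form a base of the fine topology. On each of them the Martin representation is a Poisson integral, and Fuglede's problem on the Riesz decomposition has a positive answer. For arbitrary fine domains in dimension $n\ge3$ we find the sharp integrability exponent for which that answer remains positive.
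\end{abstract}

\maketitle

\section{Introduction}

Much of classical potential theory rests on a supply of model domains. Balls form a base of the Euclidean topology, every domain is exhausted by smooth subdomains, and on all of these the positive harmonic functions are Poisson integrals over the topological boundary. Fuglede's theory \cite{F1} of harmonic functions on the open sets of Cartan's fine topology has been developed without such models. A fine domain may have empty Euclidean interior. Harnack's inequality then fails on it, and no geometric description of its positive harmonic functions seems to have been known.

El Kadiri and Fuglede \cite{EF} attached a Martin compactification to every regular fine domain and proved an integral representation and a Fatou-Na{\"\i}m-Doob theorem for it; see \cite{AEE} for Brelot spaces. Their boundary is an abstract set of functions. Moreover, the so-called invariant functions, which take the place of the positive harmonic ones, may assume the value $+\infty$. Fuglede's problem asks whether they are nevertheless generated by finely harmonic functions: is every minimal invariant function finite, and is every invariant function the sum of a series of finely harmonic functions $\ge0$? If so, the Riesz decomposition takes its classical form, in which a function with no positive finely harmonic minorant is a fine potential. Gardiner and Hansen \cite{GH} showed that the answer is negative for $n\ge3$.

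The first purpose of this article is to supply the model domains. We construct a class of bounded regular fine domains, called cubical, and show that \emph{every regular fine domain $U$ is the union of an increasing sequence of cubical domains with compact closure in $U$} (Theorem \ref{exh}). In particular they form a base of the fine topology. Although a cubical domain $V$ need not contain any ball, it behaves like one. The scale invariant boundary Harnack principle holds on $V$, with constants depending only on $n$ (Theorem \ref{bhp}). The Martin compactification of $V$ is its Euclidean closure, all boundary points are minimal, and their Martin functions are finite (Theorem \ref{martin}). Thus the invariant functions on $V$ are exactly the Poisson integrals
$$h(x)=\int_{\overline V\setminus V}K(x,y)\,d\mu(y),$$
and Fuglede's problem has a positive answer on $V$ in every dimension. The minimal-fine limits of \cite{EF} become approximate limits in the Euclidean sense (Theorem \ref{fatou}).

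Our second purpose is to find out how much of the classical Riesz decomposition survives on an \emph{arbitrary} regular fine domain when $n\ge3$. We prove that an invariant function $h$ is an integral of finite minimal functions, and the sum of a series of finely harmonic functions, as soon as
$$(\log^+h)^q\ \text{ with } q>2\quad(n=3),\qquad
\exp\bigl((\log^+h)^q\bigr)\ \text{ with } q\ge\frac{n-3}{n-2}\quad(n\ge4)$$
is locally integrable (Theorem \ref{riesz}). This covers every $h\in L^p_{\rm loc}$ with $p>0$. For all other $q>0$ the conclusion is false (Theorem \ref{sharp}).

For Euclidean open sets, the Martin boundary was identified and the boundary Harnack principle was proved for Lipschitz domains \cite{HW,An1}, for NTA domains \cite{JK} and for uniform domains \cite{Ai}; see also \cite{Ha}, and \cite{AHL,An2} for John domains. Rajala \cite{Ra} approximated open sets in metric spaces from within by uniform domains. All these results depend on interior balls. We replace such balls by cubes in which the complement has small capacity, and values of functions by medians. The main step is a selection of cubes which closes all narrow passages, at all scales, while removing only a thin set. After that we use Str\"omberg's form of the John-Nirenberg argument \cite{St} and the box method of Bass and Burdzy \cite{BB}, in the manner of \cite{Ai}. The last section uses Domar's method \cite{Do}, which was applied to Martin kernels in \cite{AHL}.

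\centerline{*****}

We list the results on which we rely. Let $U$ be a regular fine domain in a Greenian domain $\Omega$. Let $\cS(U)$ be the cone of finely superharmonic functions $\ge0$ on $U$, and $G_U$ the fine Green kernel \cite{F2}. References to \cite{EF} follow the numbering of the arXiv version.

(I) In its natural topology $\cS(U)$ has a compact metrizable base $\cB=\{\Phi=1\}$, where $\Phi$ is a continuous affine form. If $s_j\to s$ naturally, then $s=\liminf s_j$ quasi-everywhere (q.e.). An increasing sequence with supremum in $\cS(U)$ converges naturally to it \cite[2.12--2.14]{EF}.

(II) A point $y\in U$ is identified with $K(.,y)=G_U(.,y)/\Phi(G_U(.,y))$. The Martin compactification $U^*$ is the closure of $U$ in $\cB$, and $K(.,Y)$ denotes $Y\in U^*$ viewed as a function. The kernel $K$ is jointly measurable, and l.s.c.\ in $Y$. The extreme points of $\cB$ outside $U$ form the minimal boundary $\Delta_1(U)\subset U^*\setminus U$. Each $u\in\cS(U)$ equals $K\mu=\int K(.,Y)\,d\mu(Y)$ for a unique finite measure $\mu$ on $U\cup\Delta_1(U)$. It is a fine potential if and only if $\mu$ is carried by $U$, and invariant if and only if $\mu$ is carried by $\Delta_1(U)$ \cite[Section 3]{EF}. We write $\mu_u$ for the restriction of $\mu$ to $\Delta_1(U)$.

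(III) The finite invariant functions are exactly the finely harmonic functions $\ge0$ \cite{F3}. If $h$ is invariant and $h\le u\in\cS(U)$, then $u=h+s$ with $s\in\cS(U)$; if $u$ is a fine potential, then $h=0$ \cite[Lemmas 2.2 and 4.1]{EF}.

(IV) A set $A\subset U$ is minimal-thin at $Y\in\Delta_1(U)$ if $\widehat R{}^A_{K(.,Y)}$ is a fine potential. Let $u,v\in\cS(U)$, $v\ne0$, and $f=d\mu_u/d\mu_v$. For $\mu_v$-a.e.\ $Y$ and every $\eps>0$, the set $\{|u/v-f(Y)|>\eps\}$ is minimal-thin at $Y$ \cite[Theorem 4.5]{EF}.

\medskip
{\bf Notations}: Bars denote Euclidean closures and $|A|$ is Lebesgue measure. For Brownian motion $X$, $T_A$ is the hitting time of $A$ and $\tau_W$ the exit time from $W$. Let $V$ be a regular finely open set and $O$ an open set. Functions on $V\cap O$ are extended by $0$ to $O\setminus V$. We denote by $\cH_0(O)$ the class of bounded finely harmonic functions $\ge0$ on $V\cap O$ with fine limit $0$ at every point of $O\cap\partial_fV$. Let $W\subset V$ be finely open with compact closure in $O$, and let $v\ge0$ be finely superharmonic on $V\cap O$. By \cite[\S14]{F1},
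\begin{equation}\label{mean}
v(x)\ge\EE_x\,v(X_{\tau_W})\quad(x\in W),\qquad\text{with equality if }v\in\cH_0(O).
\end{equation}
In Sections 2--4 the letters $c,C$ denote positive constants depending only on $n$, unless another dependence is indicated.

\section{Cubical fine domains}

Fix an open set $E\subset\RR^n$, $n\ge2$. Cubes are closed with edges parallel to the axes, and in this section distances are taken in the maximum norm. For a cube $P$ with side $\ell(P)$, interior $P^\circ$ and concentric dilates $\lambda P$, put
$$\kappa(P)=\inf\Bigl\{\ell(P)^{2-n}\!\int_P|\nabla f|^2+\ell(P)^{-n}\!\int_Pf^2\Bigr\},$$
the infimum being taken over $f\in H^1(P^\circ)$ with $f\ge1$ a.e.\ on $E\cap P$. This number increases with $E$ and equals $1$ if $P\subset E$. By the extension theorem for $H^1$, $\ell(P)^{n-2}\kappa(P)$ is comparable to the capacity of $E\cap P^\circ$ relative to $(7P)^\circ$. Hence the equilibrium potential $w_P(x)=\PP_x(T_{E\cap P^\circ}<\tau_{(7P)^\circ})$ satisfies
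\begin{equation}\label{wP}
w_P\ge c\,\kappa(P)\ \text{ on }5P,\qquad\int w_P\,dx\le C\kappa(P)|P|.
\end{equation}
Also $w_P\le w_Q$ if $P\subset Q$.

Two cubes of equal size are \emph{adjacent} if they share a face of dimension $n-1$. Chains and connected families of cubes always refer to this relation. If $P$ is divided into $m^n$ equal cells, a \emph{row} consists of $m$ cells lined up parallel to an axis.

\begin{lemma}\label{rows}
Divide $P$ into $m^n$ equal cells, let $0<\lambda\le1$, and mark the cells $R$ with $\kappa(R)\ge\lambda$.

{\rm(a)} In each direction, the proportion of rows containing a marked cell is at most $8\kappa(P)/\min(1,\lambda m)$.

{\rm(b)} For any marking, if these proportions are at most $\beta<1/n$, then some connected family of unmarked cells fills at least the proportion $1-n\beta$ of $P$.
\end{lemma}

\begin{proof}
(a) Let $\ell(P)=1$ and let $f$ be a competitor for $\kappa(P)$. Consider a row $L$ containing a marked cell $R$, and put $I=\int_L(f^2+|\nabla f|^2)$. Let $b$ be the mean of $f$ over $R$. The inequality $\sup g^2\le2\int_0^1(g^2+g'^2)$, applied along the lines of $L$, gives $\int_Rf^2\le2I/m$. If $b\ge1/2$, this yields $m^{n-1}I\ge1/8$. If $b<1/2$, then $2(f-b)$ is a competitor for $\kappa(R)$, and Poincar\'e's inequality gives $\lambda\le8m^{n-2}I$. In both cases $m^{n-1}I\ge\min(1,\lambda m)/8$. Now sum over the rows.

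(b) Choose two cells independently and uniformly, and pass from the first to the second by changing one coordinate at a time. Each of the $n$ rows used is uniformly distributed among the rows of its direction. With probability at least $1-n\beta$ none of them contains a marked cell. This remains true for some fixed choice of the first cell.
\end{proof}

We now fix constants, all depending only on $n$. Put
$$\beta=2^{-n-4}/n,\qquad\eps_0=2^{-n-2}\beta,\qquad\eps_1=\beta\eps_0/8,$$
and define $\delta\in\,]0,1/4[$ by $(1-4\delta)^n=19/20$. A further constant $\eps_2<\eps_1$ will be specified in Lemma \ref{step}. Finally, choose an integer $M>\max(1/\eps_2,2/\delta)$ such that $M-2$ is a power of $2$. A cube $P$ is called \emph{admissible} if $\kappa(P)<\eps_0$, \emph{heavy} if $\kappa(P)\ge\eps_1$, and \emph{light} if $\kappa(P)<\eps_2$. By \eqref{wP} there is $c_1>0$, independent of $\eps_2$ and $M$, such that
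\begin{equation}\label{heavy}
w_P\ge c_1\ \text{ on }5P\quad\text{for every heavy cube }P.
\end{equation}

The cubes of the standard grid of mesh $\ell_k=M^{-k}$ form \emph{generation} $k$. Each such cube $Q$ has $M^n$ children, and those which do not meet $\partial Q$ are called \emph{inner}. Suppose that $Q$ is admissible. By Lemma \ref{rows}(a), in each direction at most the proportion $8\eps_0$ of the rows of $Q$ contain a child which is not light. For the cube formed by the inner children, the proportion is therefore at most $2^{n-1}8\eps_0=\beta$. By (b), the family of light inner children has a connected component filling at least the proportion $(1-n\beta)(1-2/M)^n>19/20$ of $Q$. We call this component the \emph{core} of $Q$.

\begin{definition}
A \emph{seed} is a finite, non-empty, connected family $\cG$ of admissible cubes of one generation $k_0$. Its members are the \emph{selected} cubes of generation $k_0$. Suppose that selection has been defined in generation $k$, and let $Q$ be selected. A child $R$ of $Q$ is \emph{sheltered} if all cubes of generation $k$ which meet $R$ are selected. It is \emph{selected} if some chain of admissible sheltered children of $Q$ begins with $R$ and ends in the core of $Q$. A sheltered child which is not selected is \emph{rejected}. Children of unselected cubes are unselected.

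Let $F=F(E,\cG)$ be the compact set of points which lie in a selected cube of every generation $k\ge k_0$. Its fine interior $V=V(E,\cG)$ is called a \emph{cubical domain}.
\end{definition}

The name will be justified in Proposition \ref{dom}. Note that the core of a selected cube consists of selected cubes, and that $F\cap E=\varnothing$.

\begin{lemma}\label{bridge}
{\rm(a)} The cores of two adjacent selected cubes $Q,Q'$ are joined by a chain of light selected children of $Q$ and $Q'$. Consequently the selected cubes of each generation form a connected family.

{\rm(b)} Let $E'\subset E$ be open. Let $\cG'$ be a seed for $E'$, of generation $k\ge k_0$, which contains all cubes of that generation selected for $(E,\cG)$. Then $F(E,\cG)\subset F(E',\cG')$.
\end{lemma}

\begin{proof}
(a) Consider the rows of $2M$ children which run through $Q\cup Q'$ perpendicularly to the common face. At most the proportion $2/20+16\eps_0<1$ of them miss one of the two cores or contain a child which is not light. Take one of the remaining rows. Its inner children belong to the cores. Its two children at the common face meet no cube of the parent generation except $Q$ and $Q'$, so they are sheltered, and hence selected. The last assertion follows by induction.

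(b) Admissible and light cubes remain so when $E$ is diminished. Since a core contains the majority of the children, it can only grow. By induction on the generation, selected cubes remain selected.
\end{proof}

The next lemma says that we have removed only points at which the potential of $E$ is large. It is essential that the bound \eqref{heavy} does not deteriorate from one generation to the next.

\begin{lemma}\label{cover}
Let $k\ge k_0$, and let $y\notin F$ have distance at least $2\ell_{k+1}$ from every unselected cube of generation $k$. Then $y\in5P$ for some heavy cube $P$, contained in a cube of generation $k$ at distance less than $2\ell_{k+1}$ from $y$.
\end{lemma}

\begin{proof}
We first show that a rejected cube $R$ with parent $Q$ satisfies $R\subset3P$ for some heavy cube $P\subset Q$ with $\ell(P)\ge\ell(R)$. If a child of $Q$ meeting $R$ is not admissible, it serves as $P$. Otherwise move $R$ one step away from each face of $Q$ that it meets, one coordinate at a time. Such moves preserve the property of being sheltered. So $R$ is joined by admissible sheltered children to an inner child $R'$ which meets $R$.

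Write $M-2=2^s$. There are cubes $R'=P_0\subset P_1\subset\dots\subset P_s$ such that $P_i$ consists of $2^{in}$ inner children. Suppose that none of them is heavy. Lemma \ref{rows} with $\lambda=\eps_0$ then gives in each $P_i$ a connected family of admissible children filling at least the proportion $1-n\beta$. Consecutive families intersect, because $2^{-n}(1-n\beta)>n\beta$. The first family is $\{R'\}$ and the last one meets the core. Thus $R$ would be selected. Hence some $P_i$ is heavy, and it serves as $P$.

Now $y$ lies in an unselected cube of some generation greater than $k$. An unselected cube of generation $j+1>k$ is either rejected or meets an unselected cube of generation $j$. We follow this alternative back through the generations. Since $\sum_{i>k}\ell_i<2\ell_{k+1}$, we cannot arrive at generation $k$. So we stop at a rejected cube $R$ of some generation $j>k$, at distance less than $2\ell_{j+1}<\ell_j$ from $y$. With $P$ as above we have $y\in3R\subset5P$, and $P$ lies in the ancestor of $R$ of generation $k$.
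\end{proof}

\begin{lemma}\label{nbhd}
Suppose that $x\notin E$ and that $E$ is thin at $x$. Let $Q\ni x$ be a cube of generation $k$. If $k$ is large, the $3^n$ cubes of generation $k$ which meet $Q$ form a seed $\cG$, and $x\in V(E,\cG)$.
\end{lemma}

\begin{proof}
Put $w=w_{3Q}$. Thinness means that $T_E>0$ almost surely under $\PP_x$. Hence $w(x)<c_1$ for large $k$. By \eqref{heavy} no cube of $\cG$ is heavy, so $\cG$ is a seed. By Lemma \ref{cover} and \eqref{heavy}, $F$ contains $(2Q)^\circ\cap\{w<c_1\}$. This is a fine neighborhood of $x$, because $w$ is superharmonic in $(2Q)^\circ$.
\end{proof}

\section{Exhaustion of a fine domain and the boundary Harnack principle}

Let $V=V(E,\cG)$ and $F=F(E,\cG)$. In the next two lemmas $v\ge0$ is finely superharmonic on $V\cap O$, where the open set $O$ contains the cubes in question. We begin with a substitute for Harnack's inequality.

\begin{lemma}\label{step}
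The constant $\eps_2$ can be chosen so that the following holds for any two adjacent light selected cubes $R,R'$. We have $|V\cap R|\ge\frac9{10}|R|$. If $v\ge t>0$ on a quarter of $R$, then $v\ge ct$ on nine tenths of each of $R$ and $R'$.
\end{lemma}

\begin{proof}
Rescale so that $\ell(R)=1$. For $i=1,2$ let $D_i$ be the open box of points of $R\cup R'$ whose distance from the boundary of $R\cup R'$ exceeds $i\delta$. Then $D_2$ covers at least $19/20$ of each cube. By the standard bounds for the Green function of $D_1$, there is $c_2\in\,]0,1]$, depending only on $n$, such that $\PP_x(T_A<\tau_{D_1})\ge c_2$ whenever $x\in D_2$ and $A\subset D_2$ is compact with $|A|\ge1/6$.

Put $w=w_R+w_{R'}$. Since $2/M<\delta$, Lemma \ref{cover} and \eqref{heavy} show that $D_1\cap\{w<c_1\}$ lies in $F$. Being finely open, it lies in $V$. As $w$ is superharmonic near $R\cup R'$, we get
$$\PP_x(\tau_V<\tau_{D_1})\le w(x)/c_1,\qquad x\in V\cap D_1.$$
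By \eqref{wP} the set $Z=\{w\ge c_1c_2/2\}$ has measure at most $C\eps_2$, with $C$ independent of $\eps_2$ and $M$. We choose $\eps_2$ so that $|Z|\le1/20$. Then $D_2\setminus Z$ lies in $V$ and covers nine tenths of each cube.

Finally choose a compact set $A\subset D_2\cap\{v\ge t\}$ with $|A|\ge1/6$. For $x\in D_2\setminus(Z\cup A)$, \eqref{mean} with $W=(V\cap D_1)\setminus A$ gives
$$v(x)\ge t\,\bigl(c_2-w(x)/c_1\bigr)\ge c_2t/2.\qedhere$$
\end{proof}

For a selected cube $Q$ we define the median
$$m_Q(v)=\sup\{t\ge0:\ v\ge t\text{ on at least half of }Q\}<+\infty.$$

\begin{lemma}\label{med}
There are constants $C_0$ and $a\in\,]0,1]$, depending only on $n$, with the following properties. Let $Q$ be selected.

{\rm(a)} If $Q'$ is selected and is a child of $Q$ or adjacent to $Q$, then
$$C_0^{-1}m_Q(v)\le m_{Q'}(v)\le C_0\,m_Q(v).$$

{\rm(b)} If $m_Q(v)=0$, then $v=0$ a.e.\ on $Q$. Otherwise, for $t\ge1$,
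$$\bigl|\{x\in V\cap Q:\ v(x)/m_Q(v)\notin[1/t,t]\}\bigr|\le Ct^{-a}|Q|.$$
\end{lemma}

\begin{proof}
If $v\ge t>0$ on a third of $Q$, then $v\ge t$ on a quarter of some cube of the core. Applying Lemma \ref{step} along chains of length at most $M^n$, we find that $v\ge c_3t$ on nine tenths of every cube of the core, where $0<c_3<1$. In particular,
\begin{equation}\label{spread}
v\ge t\text{ on a third of }Q\ \Longrightarrow\ v\ge c_3t\text{ on four fifths of }Q.
\end{equation}
By Lemma \ref{bridge}(a) the lower bound spreads in the same way to the core of an adjacent selected cube. This proves (a) for adjacent cubes. Lemma \ref{step} also spreads a lower bound from half of any one cube of the core to the whole core. Hence (a) holds if $Q'$ belongs to the core. Any other selected child is joined to the core by at most $M^n$ selected children, so (a) holds in general.

At almost every $x\in V\cap Q$ the function $v$ is approximately continuous and the cubes containing $x$ are unique. These cubes are then selected, and their medians tend to $v(x)$. Together with (a) this settles the case $m_Q(v)=0$.

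Let now $m_Q(v)=1$. By \eqref{spread}, $v<c_3$ on at most a fifth of $Q$, and $v\ge2/c_3$ on less than a third of $Q$. Consider the maximal selected descendants $R$ of $Q$ with $m_R(v)>2/c_3^2$. On four fifths of each of them $v\ge2/c_3$. So they cover at most $5/12$ of $Q$, and by (a) their medians are at most $2C_0/c_3^2$. Likewise, the maximal selected descendants with $m_R(v)<c_3$ cover at most $2/5$ of $Q$, since $v<c_3$ on half of each, and their medians are at least $c_3/C_0$.

We iterate each of these two stopping procedures. It follows that the selected descendants with median greater than $(2C_0/c_3^2)^j$, or less than $(c_3/C_0)^j$, cover at most $2^{1-j}|Q|$. This gives (b).
\end{proof}

\begin{prop}\label{dom}
$V$ is a regular fine domain with $\overline V=F$ and $\partial_fV=F\setminus V$. For $y\in F$ and small $r$ we have $|V\cap B(y,r)|\ge cr^n$.
\end{prop}

\begin{proof}
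A fine interior is always regular. By Lemma \ref{step}, applied to the core, $V$ covers four fifths of every selected cube. This gives the density bound, so $F$ is both the fine and the Euclidean closure of $V$.

The indicator function of a fine component of $V$ is finely harmonic on $V$, and its medians are $0$ or $1$. By Lemmas \ref{med}(a) and \ref{bridge}(a) they are all equal. So the function is constant a.e.\ on $V$. Non-empty finely open sets have positive measure, and hence $V$ is finely connected.
\end{proof}

\begin{theorem}\label{exh}
Every regular fine domain $U\subset\Omega$ is the union of an increasing sequence of cubical domains $V_j$ with $\overline{V_j}\subset U$. The cubical domains form a base of the fine topology of $\RR^n$.
\end{theorem}

\begin{proof}
Fix $x_0\in U$. As $U$ is regular, $G_U(.,x_0)$, extended by $0$, is u.s.c.\ on $\Omega$. Intersecting the sets $\{G_U(.,x_0)\ge1/j\}$ with a compact exhaustion of $\Omega$, we obtain an increasing sequence of compact sets $Z_j\subset U$ whose fine interiors cover $U$. Put $E_j=\RR^n\setminus Z_j$.

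For some $j_0$ there is a seed $\cG_{j_0}$ for $E_{j_0}$ of generation $j_0$, by Lemma \ref{nbhd}. For $j>j_0$ consider the cubes of generation $j$ selected for $(E_{j-1},\cG_{j-1})$. They form a connected family and are admissible for $E_j$. Let $\cG_j$ be the connected component containing them in the family of all cubes of generation $j$ admissible for $E_j$. It is finite, because its members meet $Z_j$. By Lemma \ref{bridge}(b) the cubical domains $V_j=V(E_j,\cG_j)$ increase, and $\overline{V_j}\subset Z_j$.

We show that $W=\bigcup_jV_j$ is finely closed in $U$, whence $W=U$. Let $x\in U$ lie in the fine closure of $W$. Choose $j$ such that $E_j$ is thin at $x$ and $x\notin E_j$. By Lemma \ref{nbhd} there is a seed $\cG$ with $x\in V'=V(E_j,\cG)$. For large $i$ the finely open set $V'\cap V_i$ is non-empty, so it has positive measure. Hence the family of cubes of generation $i$ selected for $(E_j,\cG)$ shares a cube with $\cG_i$. This family is connected and consists of cubes admissible for $E_i$, so it is contained in $\cG_i$. By Lemma \ref{bridge}(b), $x\in V'\subset V_i$.

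The last assertion follows because the bounded regular fine domains form a base of the fine topology.
\end{proof}

We return to a fixed cubical domain $V$. For $y\in F$ and $k\ge k_0$ choose a selected cube $R\ni y$ of generation $k+1$. Let $\cN_k(y)$ be the family of cubes of generation $k$ which meet $R$. Since $R$ is sheltered, these cubes are selected. They form a connected family of at most $2^n$ cubes lying in $B(y,2\sqrt n\,\ell_k)$, and no other cube of generation $k$ meets $B(y,\ell_{k+1})$.

Write $m_{y,k}(v)$ for the median of $v$ on the parent of $R$. By Lemma \ref{med}(a), every selected cube $Q$ of generation $k+j$ which meets $B(y,\ell_{k+1})$ satisfies
\begin{equation}\label{chain}
C_0^{-n-j}m_{y,k}(v)\le m_Q(v)\le C_0^{n+j}m_{y,k}(v).
\end{equation}

\begin{lemma}\label{box}
Let $y\in F$, $k\ge k_0$ and $r=\ell_{k+1}$. Let $u,v\ge0$ be finely superharmonic on $V\cap B(y,2\sqrt n\,\ell_k)$, and suppose that $u\in\cH_0(B(y,r))$. Then
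$$m_{y,k}(v)\,u\le C\,m_{y,k}(u)\,v\quad\text{on }V\cap B(y,r/4).$$
\end{lemma}

\begin{proof}
By Lemma \ref{med}(b) and fine continuity we may assume that both medians equal $1$. The same lemma gives $\int_{B(y,r)}u^{a/2}\le Cr^n$. By \eqref{mean}, the bounded function $u$ has the sub-mean value property in $B(y,r)$. The Hardy-Littlewood iteration \cite[\S9]{FS} therefore gives $u\le C$ on $\overline B(y,r/2)$.

Put $t_j=C_0^{-n-j}$ and $W_j=V\cap B(y,r/2)\cap\{v<t_j\}$. By \eqref{chain}, each $x\in W_j$ lies in a cube of generation $k+j$ half of which is outside $W_j$. So Brownian motion from $x$ leaves $W_j$ before it leaves $B(x,2\sqrt n\,\ell_{k+j})$, with probability at least $c$. By the strong Markov property, the probability of reaching distance $d$ before leaving $W_j$ is at most $C\exp(-cd/\ell_{k+j})$.

Let $\rho_j=r/4+r/(4j+4)$. Let $a_j$ be the least constant such that $u\le a_jv$ on $V\cap\overline B(y,\rho_j)\cap\{v\ge t_j\}$. Then $a_0\le C$. For $x\in W_j\cap\overline B(y,\rho_{j+1})$ apply \eqref{mean} to $u$ and $v$ on $W=W_j\cap B(y,\rho_j)$. The exit point lies outside $V$, or in the set defining $a_j$, or on $\partial B(y,\rho_j)$. Hence
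$$u(x)\le a_jv(x)+\eta_j,\qquad\eta_j=C\exp\bigl(-cM^j/(j+2)^2\bigr).$$
It follows that $a_{j+1}\le a_j+\eta_j/t_{j+1}$, and so $\sup_ja_j\le C$. This proves the lemma at points where $v>0$. At points where $v=0$ the last display gives $u=0$.
\end{proof}

\begin{theorem}\label{bhp}
There are constants $A,C$, depending only on $n$, with the following property. Let $V$ be a cubical domain, $y\in\overline V$, $r\le\ell_{k_0+1}/4$, and $u,v\in\cH_0(B(y,Ar))$. Then
$$u(x)v(x')\le C\,u(x')v(x),\qquad x,x'\in V\cap B(y,r).$$
If $v>0$ on $V\cap B(y,Ar)$, then $u/v$ extends to a locally H\"older continuous function on $\overline V\cap B(y,r)$.
\end{theorem}

\begin{proof}
Take $A=8\sqrt n\,M^2$ and choose $k$ with $\ell_{k+2}<4r\le\ell_{k+1}$. Apply Lemma \ref{box} to $(u,v)$ at $x$ and to $(v,u)$ at $x'$, and multiply. (If one of the medians is $0$, the corresponding function vanishes on $V\cap B(y,r)$.)

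For the last assertion consider a small ball centred in $\overline V$, and let $\lambda_-,\lambda_+$ be the bounds of $u/v$ on it. Apply the first assertion to the pairs $(u-\lambda_-v,v)$ and $(\lambda_+v-u,v)$. This shows that the oscillation of $u/v$ is multiplied by at most $1-c$ when the radius is divided by $A$.
\end{proof}

\section{Martin boundary of a cubical domain and a Fatou theorem}

In this section $V$ is a cubical domain, $F=\overline V$, and $K$ and $\cB$ refer to $V$. We fix a bounded fine potential $g=\min(G_V(.,z_0),1)$, where $z_0\in V$. It is positive on $V$ and has fine limit $0$ at every point of $F\setminus V$.

\begin{lemma}\label{ext}
The map $y\mapsto K(.,y)$ extends to a continuous map of $F$, with the Euclidean topology, onto $V^*$. For each $\eta>0$ there is a constant $C_\eta$, depending also on $V$, $g$ and $\Phi$, such that
\begin{equation}\label{Kg}
K(x,y)\le C_\eta\,g(x)\qquad(x\in V,\ y\in F,\ |x-y|>\eta).
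\end{equation}
For $y\in F\setminus V$ the function $K(.,y)$ is finely harmonic on $V$.
\end{lemma}

\begin{proof}
Let $y_j\in V$ tend to $y\in F$, and fix $x_0\in V\setminus\{y\}$. For $x\in V\setminus\{y\}$, Theorem \ref{bhp} applies near $y$ to $G_V(x,.)$ and $G_V(x_0,.)$. Hence $G_V(x,y_j)/G_V(x_0,y_j)$ tends to a limit $k_y(x)\in\,]0,+\infty[$ which does not depend on the sequence.

Suppose that, along a subsequence, $K(.,y_j)\to s\in\cB$ naturally and $K(x_0,y_j)\to\lambda\in[0,+\infty]$. By (I), $s=\lambda k_y$ q.e., and so $0<\lambda<+\infty$. At most one element of $\cB$ is proportional to $k_y$ q.e. Therefore $K(.,y_j)$ converges naturally, and pointwise on $V\setminus\{y\}$, to limits which depend only on $y$ and agree q.e. This gives the continuous extension. Its image is compact and contains $V$ as a dense subset, so it equals $V^*$.

Next, for each selected cube $Q$ the medians $m_Q(s)$, $s\in\cB$, are bounded. Otherwise Lemma \ref{med}(b) would give a sequence in $\cB$ tending to $+\infty$ in measure on $V\cap Q$. A subsequence would tend to $+\infty$ a.e.\ there and converge naturally in $\cB$, contrary to (I).

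Fix $k$ with $\ell_{k+1}<\eta/2$. For $y\in V$ and $|x-y|>\eta$, apply Lemma \ref{box} at the point $x$ to $u=K(.,y)$ and $v=g$. Only finitely many cubes of generation $k$ are selected, and $g$ has a positive median on each. This proves \eqref{Kg} for $y\in V$. The general case follows from (I) and fine continuity.

Finally let $y\in F\setminus V$, $x\in V$ and $W=V\cap B(x,|x-y|/2)$. For large $j$ the functions $K(.,y_j)$ satisfy \eqref{mean} on $W$ with equality, and they are uniformly bounded on $V\cap\overline W$. So their pointwise limit is the solution of a fine Dirichlet problem on $W$ with bounded data. It is thus finely harmonic \cite[\S14]{F1}, and it coincides with $K(.,y)$.
\end{proof}

\begin{theorem}\label{martin}
Let $V$ be a cubical domain.

{\rm(a)} The identity of $V$ extends to a homeomorphism of the Euclidean closure $\overline V$ onto the Martin compactification $V^*$.

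{\rm(b)} Every $y\in\overline V\setminus V$ is a minimal boundary point, and $K(.,y)$ is finely harmonic on $V$.

{\rm(c)} For $x\in V$ the fine harmonic measure is $\eps_x^{\complement V}=K(x,.)\,\mu_1$.
\end{theorem}

\begin{proof}
(a) By Lemma \ref{ext} it remains to prove injectivity. For $y\in V$ the function $K(.,y)$ has its only pole at $y$, while for $y\notin V$ it is finite. Let $y,y'\in F\setminus V$ be distinct, and suppose that $K(.,y)=K(.,y')$. By \eqref{Kg} this function is majorized by a multiple of $g$ on all of $V$. It is invariant and non-zero, which contradicts (III).

(b) Write $K(.,y)=K\mu$ with $\mu$ carried by $\Delta_1(V)\subset F\setminus V$. For a compact set $Z\subset F\setminus\{y\}$ consider the invariant function $u=K(1_Z\mu)\le K(.,y)$. By \eqref{Kg} it is majorized by a multiple of $g$ both away from $y$ and near $y$. So $u=0$ by (III). Thus $\mu$ is concentrated at $y$, and $y\in\Delta_1(V)$.

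(c) For compact $Z\subset F\setminus V$ the function $K(1_Z\mu_1)\le1$ is finely harmonic. By \eqref{Kg} it has fine limit $0$ on $\partial_fV\setminus Z$. Hence $K(1_Z\mu_1)(x)\le\eps_x^{\complement V}(Z)$ by \cite[\S14]{F1}. Both measures in (c) are probability measures on $F\setminus V$, so they are equal.
\end{proof}

\begin{cor}
On a cubical domain $V$, the invariant functions are exactly the integrals $K\mu$ of finite measures $\mu$ on $\overline V\setminus V$, and $\mu$ is unique. Every minimal invariant function is finite, and every invariant function is the sum of a series of finely harmonic functions $\ge0$.
\end{cor}

\begin{proof}
Only the last assertion needs proof. Write $\mu$ as a sum of measures $\mu_j$ with compact support in $\overline V\setminus V$. Each $K\mu_j$ is invariant, and it is finite by \eqref{Kg}.
\end{proof}

\begin{theorem}\label{fatou}
Let $V$ be a cubical domain, let $u,v\in\cS(V)$ with $v\ne0$, and put $f=d\mu_u/d\mu_v$. For $\mu_v$-a.e.\ $y\in\overline V\setminus V$ and every $\eps>0$,
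$$\lim_{r\to0}\frac{|\{x\in V\cap B(y,r):\ |u(x)/v(x)-f(y)|>\eps\}|}{|V\cap B(y,r)|}=0.$$
\end{theorem}

\begin{proof}
By (IV) and Proposition \ref{dom} it suffices to show that a set $A\subset V$ which is minimal-thin at $y$ has Lebesgue density $0$ at $y$. Put $h=K(.,y)$ and $p=\widehat R{}^A_h$. We may assume that $p\ne0$. Let $\theta_k=m_{y,k}(p)/m_{y,k}(h)$.

Let $x\in V$ with $|x-y|=\ell_{k+1}/2$. By \eqref{Kg} we have $h\in\cH_0(B(x,\ell_{k+2}))$. Lemma \ref{box} at $x$, in generation $k+1$, and \eqref{chain} give $\theta_kh(x)\le Cp(x)$. By \eqref{mean} this inequality extends to $V\setminus B(y,\ell_{k+1}/2)$. Since no multiple of the fine potential $p$ majorizes $h$, we conclude that $\theta_k\to0$.

We have $p=h$ q.e.\ on $A$. At a point where $p=h$, either $p\ge\theta_k^{-1/2}m_{y,k}(p)$ or $h\le\theta_k^{1/2}m_{y,k}(h)$, because the two right-hand sides are equal. Lemma \ref{med}(b), applied to the cubes of $\cN_k(y)$, now shows that $A\cap B(y,\ell_{k+1})$ has outer measure at most $C\theta_k^{a/2}\ell_k^n$.
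\end{proof}

\section{The Riesz decomposition on an arbitrary fine domain}

From now on $n\ge3$, and $U$ is any regular fine domain in a Greenian domain $\Omega$. Green kernels are normalized by $-\Delta G(.,y)=\eps_y$. For $q>0$ put
$$\Psi_q(t)=(\log^+t)^q\quad(n=3),\qquad\Psi_q(t)=\exp\bigl((\log^+t)^q\bigr)\quad(n\ge4).$$
We call $q$ \emph{sufficient} if $n=3$ and $q>2$, or if $n\ge4$ and $q\ge(n-3)/(n-2)$.

In proving the positive result we may assume that $q=(n-3)/(n-2)$ when $n\ge4$. Then $\Psi_q$ is concave for large $t$ and $\Psi_q(t)=o(t)$. Modifying it on a bounded interval, we obtain an increasing concave function $\Psi\ge0$ on $[0,+\infty[$. For $0<r\le1/2$ put
$$\Lambda(r)=r^{-3/(q-2)}\quad(n=3),\qquad\Lambda(r)=(\log1/r)^{(n-2)/(n-3)}\quad(n\ge4).$$

We need two lemmas on ordinary subharmonic functions. The first is Domar's argument \cite{Do}. The second belongs to the tradition of growth estimates in narrow tracts, for which see \cite{Hay}.

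\begin{lemma}\label{domar}
Let $\sigma\ge0$ be subharmonic near $\overline B(x,r)$, where $r\le1/2$, and let $\int_{B(x,r)}\Psi(\sigma)\le L$. Then $\sigma(x)\le\exp(C_L\Lambda(r))$, where $C_L$ depends only on $n$, $q$ and $L$.
\end{lemma}

\begin{proof}
Let $b_j$ be the measure of $B(x,r)\cap\{2^{j-1}\le\sigma\le2^{j+1}\}$. Suppose that $\sigma(z)\ge2^j$ and that $\sigma\le2^{j+1}$ on a ball $B(z,s)\subset B(x,r)$. The sub-mean value inequality then gives $|B(z,s)|\le3b_j$. So, with $s_j=Cb_j^{1/n}+2^{-j}$, every ball $B(z,s_j)\subset B(x,r)$ with $\sigma(z)\ge2^j$ contains a point where $\sigma>2^{j+1}$.

If $\sigma(x)\ge2^k$ with $k$ large, it follows that $\sum_{j\ge k}s_j\ge r$, for otherwise $\sigma$ would be unbounded on $B(x,r)$. By H\"older's inequality,
$$\sum_{j\ge k}b_j^{1/n}\le(3L)^{1/n}\Bigl(\sum_{j\ge k}\Psi(2^{j-1})^{-1/(n-1)}\Bigr)^{(n-1)/n}.$$
The right-hand side is $O(k^{-(q-2)/3})$ if $n=3$, and $O(\exp(-ck^q))$ if $n\ge4$. In both cases $k\le C_L\Lambda(r)$.
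\end{proof}

\begin{lemma}\label{tract}
Let $\sigma\ge0$ be subharmonic in a punctured neighborhood of $0$, with $\sigma(x)\le\exp(C\Lambda(|x|))$. Suppose that $\{\sigma>0\}$ is contained, up to a Lebesgue null set, in a set $A$ which is thin at $0$. Then $\sigma$ is bounded near $0$.
\end{lemma}

\begin{proof}
Suppose not. The maximum $\sigma^*(r)$ of $\sigma$ on $\{|x|=r\}$ is a convex function of $r^{2-n}$. So for small $r$ it increases continuously and strictly to $+\infty$ as $r$ decreases. For large $k$ define $R_k$ by $\sigma^*(R_k)=2^k$, and choose $x_k$ with $|x_k|=R_k$ and $\sigma(x_k)=2^k$. Put $r_k=R_k-R_{k+1}$ and $B_k=B(x_k,r_k)$. Since $\sigma\le2^{k+1}$ on $B_k$, the set $A$ covers at least half of $B_k$.

There is a superharmonic function $w\ge0$ on $\RR^n$ which is finite at $0$ and tends to $+\infty$ at $0$ along $A\setminus\{0\}$. Averaging over $B(x,3r_k)$ for $x\in2B_k$, we see that $\inf_{2B_k}w\to+\infty$. Hence $A^*=\bigcup_{k\ge k_1}2B_k$ is thin at $0$ for some $k_1$.

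Let $N_i$ be the number of intervals $[R_{k+1},R_k]$ which meet $J_i=\,]2^{-i-1},2^{-i}[$, and put $\rho=2^{-i-2}/N_i$. The intervals with $r_k\ge\rho$ cover at least half of $J_i$. For $t\in J_i$ in such an interval, the ball $B(tx_k/R_k,\rho)$ lies in $2B_k$. Integrate the normalized Lebesgue measures of these balls with respect to $dt$. We obtain a measure on $A^*\cap\{2^{-i-2}\le|x|\le2^{-i+1}\}$ of mass at least $2^{-i-2}$. Its Newtonian potential at $x$ is at most
$$C\int_{J_i}\max\bigl(\rho,\bigl||x|-t\bigr|\bigr)^{2-n}dt\le
\begin{cases}C\log2N_i,&n=3,\\ C\rho^{3-n},&n\ge4.\end{cases}$$
Wiener's criterion now shows that $\sum_i1/\log2N_i<\infty$ if $n=3$, and that $\sum_iN_i^{3-n}<\infty$ if $n\ge4$. Let $\gamma_i\to0$ denote the tail of this series from index $i$.

For large $i$ we have $\log_2\sigma^*(2^{-2i})\ge\sum_{i\le j<2i}(N_j-1)$. If $n=3$, some $j$ in this range has $\log2N_j\ge i/\gamma_i$. If $n\ge4$, half of these $j$ have $N_j\ge(i/(2\gamma_i))^{1/(n-3)}$. In both cases $\log\sigma^*(2^{-2i})/\Lambda(2^{-2i})\to+\infty$, contrary to the hypothesis.
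\end{proof}

\begin{theorem}\label{riesz}
Let $q$ be sufficient and let $h$ be invariant on $U$. Suppose that every point of $U$ has a Euclidean neighborhood $O$ with $\int_{U\cap O}\Psi_q(h)\,dx<\infty$. Then $K(.,Y)$ is finely harmonic on $U$ for $\mu_h$-a.e.\ $Y$, and $h$ is the sum of a series of finely harmonic functions $\ge0$.
\end{theorem}

\begin{proof}
We may assume that $\Phi(h)=1$, so that $\mu_h$ is a probability measure. Cover $U$ by balls $B_i$ of radii $r_i\le1/2$, with $\overline{2B_i}\subset\Omega$ and $\Psi(h)$ integrable on $U\cap2B_i$. Choose $b_i>0$ so that the concave functional
$$I(s)=\sum_ib_i\int_{U\cap2B_i}\Psi(s)\,dx,\qquad s\in\cS(U),$$
is finite at $h$. By Jensen's inequality, $I(K(.,Y))<\infty$ for $\mu_h$-a.e.\ $Y$. Fix an integer $N$ and a point $Y\in\Delta_1(U)$ such that $s=K(.,Y)$ satisfies $I(s)\le N$.

\emph{Step 1: there are points $y_j\in U$ tending to $Y$ with $I(K(.,y_j))\le4N$.} Let $p>0$ be a fine potential. The fine potentials $p_j=\min(s,jp)$ increase to $s$, so $p_j/\Phi(p_j)\to s$ naturally. Write $p_j/\Phi(p_j)=K\nu_j$, with probability measures $\nu_j$ on $U$. Every weak limit of $(\nu_j)$ has the extreme point $s$ as its barycenter. Hence $\nu_j$ tends to the unit mass at $Y$. For large $j$, concavity gives
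$$\int I(K(.,y))\,d\nu_j(y)\le I(2s)\le2N.$$
Chebyshev's inequality now provides the points $y_j$.

Passing to a subsequence, we may assume that $y_j$ tends in the Euclidean sense to some $\xi\in\RR^n\cup\{\infty\}$. Extended by $0$, the function $s_j=K(.,y_j)$ is subharmonic on $\Omega\setminus\{y_j\}$. Lemma \ref{domar} gives constants $C_i$, depending on $N$ but not on $Y$, such that
$$s_j(x)\le\exp\bigl(C_i\Lambda(\min(r_i,|x-y_j|))\bigr),\qquad x\in B_i.$$
By (I) and fine continuity,
\begin{equation}\label{pole}
K(x,Y)\le\exp\bigl(C_i\Lambda(\min(r_i,|x-\xi|))\bigr)\quad\text{for all }i\text{ and }x\in U\cap B_i,
\end{equation}
where $\Lambda(0)=+\infty$.

\emph{Step 2: $\xi\notin U$.} Suppose that $\xi\in U$. In a punctured ball about $\xi$ the $s_j$ are locally uniformly bounded for large $j$. So a subsequence converges a.e.\ there to a subharmonic function $\widetilde s$. Almost everywhere, $\widetilde s=s$ on $U$ and $\widetilde s=0$ off $U$.

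Choose $x_0\in U\setminus\{\xi\}$ and $\lambda$ with $s(x_0)<\lambda G_U(x_0,\xi)$. The set $A=\{s\ge\lambda G_U(.,\xi)\}$ is thin at $\xi$. Otherwise the symmetry of the Green kernel would give
$$s(x_0)\ge\lambda\widehat R{}^A_{G_U(.,\xi)}(x_0)=\lambda\widehat R{}^A_{G_U(.,x_0)}(\xi)=\lambda G_U(\xi,x_0).$$
Thus Lemma \ref{tract} applies to $(\widetilde s-\lambda G_\Omega(.,\xi))^+$. It shows that $\widetilde s\le\lambda'G_\Omega(.,\xi)$ near $\xi$ for some $\lambda'$.

Let $T_r$ be the hitting time of $\partial B(\xi,r)$. For $x\in U$ with $|x-\xi|>r$ and for large $j$,
$$s_j(x)=\EE_x[s_j(X_{T_r});\,T_r<\tau_U].$$
For almost every small $r$, $s_j\to\widetilde s$ boundedly and a.e.\ on this sphere. The hitting distribution is absolutely continuous with respect to surface measure. Hence, for q.e.\ $x$,
\begin{align*}
s(x)&\le\lambda'\,\EE_x[G_\Omega(X_{T_r},\xi);\,T_r<\tau_U]\\
&\le\lambda'\bigl(G_\Omega(x,\xi)-\EE_x[G_\Omega(X_{\tau_U},\xi);\,\tau_U<T_r]\bigr).
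\end{align*}
As $r\to0$ the last expression tends to $\lambda'G_U(x,\xi)$. So the invariant function $s\ne0$ is majorized by a fine potential, contrary to (III).

\emph{Step 3: conclusion.} By \eqref{pole} and Step 2, $K(.,Y)$ is finite on $U$, and hence finely harmonic. This proves the first assertion.

For fixed $N$ the pairs $(Y,\xi)$ satisfying \eqref{pole} form a closed set, since $K(x,.)$ is l.s.c. Also $U$, being regular, is a Borel set. By the Jankov-von Neumann theorem \cite[18.1]{Ke}, we can choose $\xi=\xi(Y)\notin U$ as a $\mu_h$-measurable function on each set $\{N-1\le I(K(.,Y))<N\}$. By inner regularity, $\mu_h$ is the sum of a sequence of measures $\mu_l$, each carried by a set on which $N$ is constant and $\xi(Y)$ stays in a compact set disjoint from $U$. By \eqref{pole} each invariant function $K\mu_l$ is finite on $U$. Finally, $h=\sum_lK\mu_l$.
\end{proof}

Applying the theorem to the invariant part of a function, we obtain the Riesz decomposition in its classical form.

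\begin{cor}
Let $u\in\cS(U)$, and suppose that $\Psi_q(u)$ is locally integrable in the above sense for some sufficient $q$. Then $u$ is the sum of a fine potential and a series of finely harmonic functions $\ge0$. In particular, $u$ is a fine potential if and only if $0$ is its only finely harmonic minorant $\ge0$.
\end{cor}

We finish by showing that the exponents cannot be improved. The existence of minimal invariant functions with an infinite value is the theorem of Gardiner and Hansen \cite{GH}. What has to be done here is to control their size.

\begin{theorem}\label{sharp}
Suppose that $q>0$ is not sufficient. Then there are a bounded regular fine domain $U\ni0$ and a minimal invariant function $h$ on $U$ with $\int_U\Psi_q(h)\,dx<\infty$ and $h(0)=+\infty$. This function has no finely harmonic minorant $\ge0$ other than $0$.
\end{theorem}

\begin{proof}
\emph{A thin horn.} If $n=3$, put $N_i=\exp(i^2)$. If $n\ge4$, put $N_i=i^b$ with $1/(n-3)<b<1/q-1$. Let $\rho_i=2^{-i}/N_i$, and consider for $i\ge i_0$, with $i_0$ large, the boxes
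$$\Pi_i=[-\rho_i,\rho_i]^{n-1}\times[2^{-i-1},2^{-i}],$$
with centres $z_i$. Let $D$ be the interior of their union. The capacity of $\Pi_i$ is at most $C2^{-i}/\log N_i$ if $n=3$, and at most $C2^{-i(n-2)}N_i^{3-n}$ if $n\ge4$. By Wiener's criterion $\overline D$ is thin at $0$.

Put $S_i=\sum_{j\le i}N_j$. Let $f>0$ be harmonic on $D$, vanish continuously on $\partial D\setminus\{0\}$, and satisfy $f(z_{i_0})=1$. Then
\begin{equation}\label{horn}
\sup_{\Pi_i}f\le e^{CS_i},\qquad f(z_i)\ge c\,e^{cS_i}.
\end{equation}
For the upper bound, use a Harnack chain along the axis down to depth $2\rho_{i+1}$ in $\Pi_{i+1}$. Its length is $O(S_i)$, because $\log(\rho_j/\rho_{j+1})=O(N_j)$. Then apply Carleson's estimate on that cross-section, and the maximum principle. For the lower bound, note that the maximum of $f$ on a cross-section grows by a fixed factor over each length $\rho_j$ inside $\Pi_j$, and apply Carleson's estimate at $z_i$.

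The same upper bound holds for normalized Green functions whose poles tend to $0$. So such functions $f$ exist, and they form a compact convex set. Let $f$ be an extreme point of this set; it is minimal harmonic on $D$. Extend $f$ by $0$, and let $\nu=\Delta f$ be its Riesz measure on $\RR^n\setminus\{0\}$.

\emph{Openings in the wall.} Let $e_i$ be the centre of the face $x_1=\rho_i$ of $\Pi_i$. Put $B_i=B(e_i,\rho_i/2)$ and $H_i=\partial D\cap B(e_i,t_i)$, where $t_i\le\rho_i/4$. Let $\pi_i(z)$ be the probability that Brownian motion from $z$ reaches $\partial B_i$ before $\partial D\setminus H_i$.

The integral $\int_{H_i}\pi_i\,d\nu$ is continuous in $t_i$, because the rim of $H_i$ is polar, and it tends to $0$ with $t_i$. For $t_i=\rho_i/4$ it is at least $c\rho_i^{n-2}f(z_i)$, which tends to $+\infty$ by \eqref{horn}. So for $i\ge i_1$ we can choose $t_i$ such that
\begin{equation}\label{flux}
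\int_{H_i}\pi_i\,d\nu=i^{-2}.
\end{equation}
Let $\Omega$ be the unit ball and put
$$U=(\Omega\setminus\partial D)\cup\{0\}\cup\bigcup_{i\ge i_1}H_i.$$
This is a regular fine domain, and $U_0=U\setminus\{0\}$ is a Euclidean domain. Put $\nu_i=1_{H_i}\nu$, $\nu'=\sum_i\nu_i$, and $h=f+G_U\nu'$ on $U_0$.

\emph{The size of $h$.} By the strong Markov property, $G_U\nu_i=G_{U\cap B_i}\nu_i+G_U\nu_i^*$, where $\nu_i^*$ is a measure on $\partial B_i$ whose mass is given by \eqref{flux}. The Riesz decomposition of $f$ in $B_i$ shows that $G_{U\cap B_i}\nu_i\le\sup_{B_i}f$. Hence
$$h\le f+\sum_ie^{CS_i}1_{B_i}+G_\Omega\Bigl(\sum_i\nu_i^*\Bigr),$$
and the last term is integrable. Since $|B_i|\le|\Pi_i|$, we get
$$\int_U\Psi_q(h)\,dx\le C+C\sum_i|\Pi_i|\,\Psi_q(e^{CS_i}).$$
If $n=3$, then $q\le2$ and the terms are $O(2^{-3i}N_i^{-2}S_i^2)=O(2^{-3i})$. If $n\ge4$, they are at most $2^{-i}\exp(Ci^{(1+b)q})$, where $(1+b)q<1$. So the integral is finite. In particular $h$ is harmonic on $U_0$, and it extends by fine continuity to an element of $\cS(U)$.

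\emph{The value at $0$.} The function $|x|^{n-2}G_U(0,x)$ has a positive fine limit at $0$. By Harnack's inequality, $G_U(0,x)\ge c2^{i(n-2)}$ when $|x|\le C2^{-i}$ and $x$ has distance at least $2^{-i-3}$ from the axis. Near $z_i$ the horn lies in the cylinder $x_1^2+x_2^2\le2\rho_i^2$. We compare $G_U(0,.)$, outside this cylinder, with the harmonic function which is a radial function of $(x_1,x_2)$ times cosines of the other variables on the scale $2^{-i}$. The radial factor is comparable to a logarithm, and we obtain
$$G_U(0,.)\ge c\,2^{i(n-2)}/\log N_i\quad\text{on }\Gamma_i=\partial B_i\cap\{x_1\ge5\rho_i/4\}.$$

Let $\pi_i'$ be the probability of leaving $U\cap B_i$ through $\Gamma_i$ or its mirror image in the face. On $\partial B(e_i,3\rho_i/8)$ the function $\pi_i$ is at most $C|x_1-\rho_i|/\rho_i$, and $\pi_i'$ is at least $c|x_1-\rho_i|/\rho_i$. So $\pi_i'\ge c\pi_i$ on $H_i$ by the maximum principle (compare Benedicks' lemma in \cite{Be}). By symmetry, Brownian motion from $z\in H_i$ leaves $U\cap B_i$ through $\Gamma_i$ with probability at least $c\pi_i(z)$. Therefore
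$$h(0)\ge G_U\nu'(0)\ge c\sum_i\frac{2^{i(n-2)}}{i^2\log N_i}=+\infty.$$

\emph{Minimality.} Let $h=h_1+h_2$ with $h_1,h_2\in\cS(U)$. Both terms are harmonic on $U_0$. Since $f$ is minimal on $D$ and $f\le h_1+h_2$, there are $\alpha_1,\alpha_2\ge0$ with $\alpha_1+\alpha_2=1$ and $h_l\ge\alpha_lf$. The function $h_l-\alpha_lf\ge0$ is superharmonic on $U_0$ with Riesz measure $\alpha_l\nu'$. So it majorizes $\alpha_lG_U\nu'$. Thus $h_l\ge\alpha_lh$ for $l=1,2$, and equality must hold.

Hence $h$ lies on an extreme ray of $\cS(U)$. It is not a multiple of $G_U(.,y)$: for $y\ne0$ because $h$ is harmonic on $U_0$, and for $y=0$ by \eqref{horn}. So $h$ is minimal invariant. By (III), any finely harmonic minorant $\ge0$ of $h$ is a multiple of $h$. Being finite at $0$, it vanishes.
\end{proof}

\end{document}
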